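\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bi}{\mathbf i}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\sh}{\mathsf h}
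\newcommand{\tM}{\widetilde M}

\begin{document}
\title{Holonomies, Band Modules, and Cluster Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the trace of the holonomy of an $SL_n$-local system around an essential simple closed curve on a marked surface is the cluster character of a representation of the Fock--Goncharov quiver with potential. This holds for every $n$, every irreducible representation of $SL_n$, and every seed, and for the fundamental representations the trace belongs to the generic basis. The potential may be taken very general, or, in the absence of punctures, to be the standard one, which we show is rigid. This establishes for all marked surfaces an expectation of Williams, who treated the fundamental representations for the relativistic Toda quiver. We also extend his theorem to all irreducible characters and all cyclic double words containing every letter.
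\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to identify traces of holonomies of $SL_n$-local systems with cluster characters. The moduli space of framed local systems on a marked surface has cluster coordinates governed by a quiver \cite{FG}. Once a potential is chosen, each module over the Jacobian algebra has a cluster character, a Laurent polynomial recording the Euler characteristics of its varieties of submodules \cite{CC,DWZ2}. The characters of general modules in certain irreducible components make up what is called the generic basis \cite{Dup,GLS,CLS}. Motivated by the theory of line operators \cite{GMN}, Williams \cite{Wil} formulated the expectation that the trace of the holonomy around a simple closed curve, in a representation of $SL_n$, is a cluster character. He proved this for the fundamental representations on one wild character variety of $\C^*$, where the traces are the Hamiltonians of the open relativistic Toda system.

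For $n=2$ much is known. Cluster characters of band modules were computed in \cite{CZ,Hau}, and products of traces along disjoint simple curves were shown to be generic in \cite{GLFS,GLFW}. For $n>2$ the traces are known to be Laurent polynomials \cite{FG,IO}, and the relevant cluster categories have been constructed \cite{Chr}, but we know of no case of the expectation beyond that of \cite{Wil}. Our main result is the following; see Theorem~\ref{thm:main} for a version allowing several disjoint curves.

\begin{thm*}
Let $S$ be a marked surface and $n\ge2$. Give the Fock--Goncharov quiver a very general potential or, if $S$ has no punctures, the standard potential. Let $\gamma$ be a simple closed curve which bounds neither a disk nor a once-punctured disk. Then in every seed, and for every irreducible representation $V$ of $SL_n$, the function $\tr_V\Hol_\gamma$ is the cluster character of a module. If $V$ is fundamental, it belongs to the generic basis.
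\end{thm*}

Along the way we prove three further results. Theorem~\ref{thm:word} extends the theorem of \cite{Wil} from the Toda word to any cyclic double word containing all letters, and from fundamental to arbitrary irreducible characters. Theorem~\ref{thm:curve} treats curves with self-intersections on triangulated unpunctured surfaces. Theorem~\ref{thm:rigid} shows that the standard potential of an unpunctured surface is rigid, hence nondegenerate. For $n=2$ this is due to Labardini-Fragoso \cite{LF}; in higher rank, nondegeneracy of the corresponding ice quivers with potential is listed as open in \cite{Chr}.

Our modules are band modules whose coefficients, instead of a vector space with an automorphism, are an injective module $N$ over the preprojective algebra with an automorphism $\phi$. Preprojective modules appear in this role for the Toda quiver in \cite{Cec,Wil}. We do not match submodules with paths in a network, as is done in \cite{Wil}. Instead we use Nakajima's realization of $\mathfrak{sl}_n$ by constructible functions \cite{Nak}, and observe that $\phi$ defines a trace on the resulting convolution algebra. The cluster character is therefore a class function of the holonomy, and can be identified on diagonal matrices. A suitable unipotent $\phi$ gives any prescribed Schur function.

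We note the limits of these results. On punctured surfaces we use a very general potential, the same for all curves, and we make no claim for every nondegenerate potential. The wild character varieties we treat are those of marked surfaces with boundary and those described by cyclic words, rather than all irregular types. Loops around punctures are excluded because their traces pull back to constants in the cluster algebra.

\section{Toda Systems and Band Modules}

In this section we work on a cylinder. Our conventions are collected in Appendix~\ref{app}. In particular, we say that a module $M$ \emph{represents} a function $f$ of the coordinates $y_v$ if $f$ is a monomial times the $F$-polynomial of $M$, and the monomial matches the $g$-vector of $M$ (Definition~\ref{def:rep}). This implies that $f$ pulls back to the cluster character $CC(M)$.

\subsection{Cyclic Words and Their Quivers}

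Let $\bi=(i_1,\dots,i_L)$ be a cyclic word in the letters $\pm1,\dots,\pm(n-1)$ in which every letter occurs. On a cylinder draw $n$ horizontal circles, the \emph{wires}, numbered from top to bottom. Reading $\bi$ from left to right, draw for each letter $\pm j$ a \emph{rung} joining wires $j$ and $j+1$. For $+j$ its upper end is black and its lower end white, and for $-j$ the colors are reversed. The rungs cut the region between these two wires into \emph{chambers of level $j$}.

The vertices of the quiver $Q_\bi$ are the chambers. There is a \emph{horizontal} arrow across each rung. There is a \emph{vertical} arrow across each segment of the wires $2,\dots,n-1$ joining consecutive ends of different colors. Every arrow has the black end on its right-hand side. Thus horizontal arrows point left for positive letters and right for negative ones.

A \emph{block} is a maximal sequence of consecutive ends of the same color on one of the wires $2,\dots,n-1$. It is encircled by an oriented cycle with one upward arrow, one downward arrow, and some horizontal arrows. We set
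\[
W_\bi=\sum(\text{cycles around black blocks})-\sum(\text{cycles around white blocks}).
\]
Let $G_j$ and $G_{-j}$ be the unipotent matrices whose only nonzero off-diagonal entry is a $1$ in position $(j,j+1)$ and $(j+1,j)$, respectively. Let $v_t$ be the chamber to the right of the $t$th rung. For positive variables $y_v$ put
\[
\Hol_\bi=\prod_{t=1}^L G_{i_t}\,y_{v_t}^{\omega^\vee_{|i_t|}}\in SL_n,\qquad
y^{\omega_j^\vee}=y^{-j/n}\operatorname{diag}(\underbrace{y,\dots,y}_{j},1,\dots,1).
\]
For $\bi=(1,-1,\dots,n-1,-(n-1))$ we recover the quiver with potential of \cite{Wil}, up to the sign of the potential, and the fundamental characters of $\Hol_\bi$ are the Toda Hamiltonians.

\subsection{Class Functions from the Preprojective Algebra}

A module over the preprojective algebra $\Pi$ of type $A_{n-1}$ is a graded space $N=\bigoplus_{j=1}^{n-1}N_j$ with commuting operators $u$ and $d$ of degrees $-1$ and $+1$. We put $N_0=N_n=0$. The indecomposable injective modules are $R_1,\dots,R_{n-1}$, where $R_k$ has a basis of vectors
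\[
(r,c)\in(R_k)_{n+1-r-c},\qquad 1\le r\le k,\quad 1\le c\le n-k,
\]
with $u(r,c)=(r+1,c)$ and $d(r,c)=(r,c-1)$. Symbols out of range are zero. The socle of $R_k$ lies in degree $n-k$. Since $R_k$ is generated by $(1,n-k)$, we have
\begin{equation}\label{eq:endR}
\End_\Pi R_k=\C[ud]/(ud)^{\min(k,n-k)}.
\end{equation}

From now on $N$ is injective, and $w_j$ is the dimension of its socle in degree $j$. The complex
\begin{equation}\label{eq:exact}
N_j\xrightarrow{(u,d)}N_{j-1}\oplus N_{j+1}\xrightarrow{d-u}N_j
\end{equation}
is exact in the middle, as one checks on $R_k$, and its first map has kernel of dimension $w_j$. Define rational numbers $\nu_j$ by $2\nu_j-\nu_{j-1}-\nu_{j+1}=w_j$ and $\nu_0=\nu_n=0$. The \emph{weight} of a submodule $U$ is
\[
\wt U=\sum_j(\dim U_j-\nu_j)\alpha_j=\sum_j(\dim U_j)\,\alpha_j-\sum_jw_j\omega_j.
\]
All integrals below are with respect to Euler characteristic.

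\begin{prop}\label{prop:trace}
For $\phi\in\Aut_\Pi N$ there is a unique regular class function $\Theta_{N,\phi}$ on $SL_n$ whose value on a diagonal matrix $\zeta$ is $\int_{\{U=\phi U\}}\zeta^{\wt U}$. Moreover
\begin{equation}\label{eq:trace}
\Theta_{N,\phi}(\Hol_\bi)=\int\prod_{t=1}^Ly_{v_t}^{\dim U^t_{|i_t|}-\nu_{|i_t|}}.
\end{equation}
The integral is over sequences of submodules $U^0,\dots,U^L$ with $U^L=\phi U^0$ such that $U^{t-1}$ and $U^t$ agree outside degree $|i_t|$, with $U^{t-1}\supseteq U^t$ if $i_t>0$ and $U^{t-1}\subseteq U^t$ if $i_t<0$.
\end{prop}

\begin{proof}
Let $Z$ be the projective variety of submodules of $N$. Let $\mathcal K$ be the algebra of constructible functions on $Z\times Z$ invariant under the diagonal action of $\phi$, with product
\[
(KK')(U,U'')=\int_{U'}K(U,U')K'(U',U'').
\]
Put $\Tr K=\int_UK(U,\phi U)$. By invariance and Fubini's theorem,
\[
\Tr(KK')=\iint K'(U',\phi U)\,K(\phi U,\phi U')=\Tr(K'K).
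\]

We recall how $\mathfrak{sl}_n$ maps to $\mathcal K$, following \cite{Nak}. Let $\se_j$ be the indicator function of the pairs $U\supset U'$ with $U/U'$ one-dimensional of degree $j$. Let $\sff_j$ be its transpose, and $\sh_j$ the function $\langle\wt U,\alpha_j^\vee\rangle$ on the diagonal. The relations involving brackets with $\sh_j$ are clear. At a pair $U\ne U''$, the only possible intermediate terms in $\se_i\sff_j$ and $\sff_j\se_i$ are $U\cap U''$ and $U+U''$, and one contributes exactly when the other does. At $(U,U)$ both products vanish unless $i=j$. In that case set
\[
A=dU_{j-1}+uU_{j+1},\qquad B=\{\xi\in N_j: u\xi\in U_{j-1},\ d\xi\in U_{j+1}\}.
\]
The intermediate terms form projective spaces with Euler characteristics $\dim U_j/A$ and $\dim B/U_j$. By \eqref{eq:exact}, $\dim A+\dim B=w_j+\dim U_{j-1}+\dim U_{j+1}$. Hence $[\se_i,\sff_j]=\delta_{ij}\sh_j$. The $\se_j$ and $\sff_j$ are nilpotent, so the Serre relations follow by the usual $\mathfrak{sl}_2$ argument.

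Only finitely many weights occur, so by the PBW theorem the image of $U(\mathfrak{sl}_n)$ in $\mathcal K$ is finite-dimensional. We may therefore integrate to a regular homomorphism $\rho$ from $SL_n$ to its group of units. Then $\Theta_{N,\phi}=\Tr\circ\rho$ is a class function. Since $\rho(\zeta)$ is the function $\zeta^{\wt U}$ on the diagonal, it has the stated values on diagonal matrices, and these determine it.

Finally, the variety of complete flags in $\C^r$ has Euler characteristic $r!$. So $\rho(G_j)=\exp\se_j$ is the indicator function of the pairs $U\supseteq U'$ agreeing outside degree $j$, and $\rho(G_{-j})$ is its transpose. Multiplying out gives \eqref{eq:trace}.
\end{proof}

Let $V_\lambda$ be the irreducible representation whose Young diagram has columns of lengths $n>k_1\ge\dots\ge k_m$. Put $N_\lambda=\bigoplus_sR_{k_s}$, with basis vectors $(r,c,s)$. Define $\eta(r,c,s)=(r,c,s+1)$, which is read as zero if $s=m$ or $r>k_{s+1}$. This operator is nilpotent, preserves degrees, and commutes with $u$ and $d$. Put $\phi_\lambda=1+\eta$. For rectangular $\lambda$, a similar use of a nilpotent operator appears in \cite{HL}.

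\begin{lemma}\label{lem:schur}
The function $\Theta_{N_\lambda,\phi_\lambda}$ is the character of $V_\lambda$. For every $\phi\in\Aut R_k$, the function $\Theta_{R_k,\phi}$ is the character of $\bigwedge^k\C^n$.
\end{lemma}

\begin{proof}
A submodule is fixed by $\phi_\lambda$ exactly when it is stable under $\eta$. We count these by localization, as in \cite{Cer}. The torus $(\C^*)^3$ acts on $(r,c,s)$ by $z_1^rz_2^cz_3^s$. It rescales $u$, $d$ and $\eta$, so it acts on the variety of $\eta$-stable submodules. Its characters on the basis are distinct, so the fixed points are the subsets of the basis closed under these three operators.

A subset closed under $d$ has the form $\{(r,c,s):c\le t_{r,s}-r\}$ for integers $r\le t_{r,s}\le n-k_s+r$. Closure under $u$ says $t_{r,s}<t_{r+1,s}$, and closure under $\eta$ says $t_{r,s}\le t_{r,s+1}$. So the fixed points are the semistandard tableaux of shape $\lambda$ with entries at most $n$. Let $\varepsilon_1,\dots,\varepsilon_n$ be the weights of $\C^n$. The empty subset has weight $-\sum_s\omega_{n-k_s}=\sum_{r,s}\varepsilon_{n+1-r}$, and raising an entry from $t$ to $t+1$ adds $\alpha_{n-t}$. Thus a tableau has weight $\sum\varepsilon_{n+1-t_{r,s}}$, and the sum over tableaux is the Schur function.

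By \eqref{eq:endR}, every automorphism of $R_k$ fixes every submodule. So the second claim is the one-column case of the first.
\end{proof}

\begin{example}
For the adjoint representation of $SL_3$ we have $N_\lambda=R_2\oplus R_1$. The submodules of weight zero form two projective lines meeting at a point, and those fixed by $\phi_\lambda$ form one of the lines. Replacing the identity by $\phi_\lambda$ lowers the Euler characteristic from $3$ to $2$, which removes the trivial summand of $\bigwedge^2\C^3\otimes\C^3$.
\end{example}

\subsection{Irreducible Characters are Cluster Characters}

Unroll the cylinder to an infinite strip, and let $\sigma$ be translation by one period to the right. Let $\tM(N)$ be the representation of the unrolled quiver with $N_j$ at each chamber of level $j$, in which horizontal, upward and downward arrows act by $1$, $u$ and $d$.

\begin{defn}
The \emph{band module} $M_\bi(N,\phi)$ is the representation of $Q_\bi$ obtained from $\tM(N)$ by identifying $\xi$ at $v$ with $\phi\xi$ at $\sigma v$.
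\end{defn}

For a chamber $v$, let $\epsilon_v\in\{-1,0,1\}$ be one less than the number of horizontal arrows leaving $v$.

\begin{prop}\label{prop:band}
The representation $M_\bi(N,\phi)$ is a module over the Jacobian algebra of $(Q_\bi,W_\bi)$, and it represents $\Theta_{N,\phi}(\Hol_\bi)$. At a chamber $v$ of level $j$ its $g$-vector is $g_v=\epsilon_vw_j$.
\end{prop}

\begin{proof}
It is convenient to add vertices of levels $0$ and $n$ carrying zero spaces, and to draw arrows and blocks along the two outer wires by the same rule as before. Then every arrow of $Q_\bi$ lies in one black and one white cycle. For a vertical arrow, the two complementary paths both act on $\tM(N)$ by $u$, or both by $d$. For a horizontal arrow they act by $ud$ and $du$. So the relations hold. Horizontal paths have bounded length because both signs occur at each level, and long words in $u$ and $d$ vanish. So the representation is nilpotent.

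A subrepresentation is a compatible collection of subspaces $U_v\subseteq\tM(N)_v$ with $U_{\sigma v}=\phi U_v$. A vertical line just to the right of the $t$th rung meets one chamber of each level, and so defines a graded subspace $U^t\subseteq N$. Two of these chambers with adjacent levels lie on the cycle of a common block, and the two arcs of that cycle between them act by $u$ and $d$. Hence $U^t$ is a submodule. Conversely, if all $U^t$ are submodules then the collection is stable under vertical arrows. Stability under horizontal arrows amounts to the inclusions in Proposition~\ref{prop:trace}. Writing $\nu_v=\nu_j$ for $v$ of level $j$, equation \eqref{eq:trace} becomes
\[
\Theta_{N,\phi}(\Hol_\bi)=y^{-\nu}F_{M_\bi(N,\phi)}.
\]

Now fix a chamber $v$ of level $j$. Going around $v$, the arrows point alternately in and out, and any two neighbors are consecutive in the cycle of a block. An element of $\ker\delta_v$ consists of a vector $\xi_b$ at the head of each outgoing arrow $b$. There is one equation for each incoming arrow: the two cycles containing it must carry their vectors to the same vector at its tail.

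To each block on the upper side of $v$, with outgoing arrow $b$, attach the element of $N_{j-1}$ equal to $\xi_b$ if $b$ is vertical and to $u\xi_b$ if $b$ is horizontal. Adjacent blocks share a vertical arrow, and their elements agree: by definition if that arrow is outgoing, and by its equation if it is incoming. Call the common value $\xi_-$, and define $\xi_+\in N_{j+1}$ in the same way from the lower side. Thus $\ker\delta_v$ consists of a pair $(\xi_-,\xi_+)$ and a vector $\xi_b\in N_j$ for each outgoing horizontal arrow $b$, subject to
\[
(u\xi_b,d\xi_b)=(\xi_-,\xi_+)\ \text{ for each such }b,\qquad d\xi_-=u\xi_+.
\]
The last equation comes from an incoming horizontal arrow if there is one, and is automatic otherwise. By \eqref{eq:exact} this space has dimension $\dim N_j+\epsilon_vw_j$ in each of the three cases. So $g_v=\epsilon_vw_j$.

On the other hand, by alternation the net number of arrows leaving $v$ is $2\epsilon_v$ horizontally and $-\epsilon_v$ towards each adjacent level. Therefore
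\[
\sum_{v'}(Q_\bi)_{vv'}\nu_{v'}=\epsilon_v(2\nu_j-\nu_{j-1}-\nu_{j+1})=g_v.\qedhere
\]
\end{proof}

Horizontal arrows act on $\tM(N)$ by the identity, so $\Hom(\tM(N),\tM(N'))=\Hom_\Pi(N,N')$. Also, the $\epsilon_v$ sum to zero over the chambers of each level. Hence for $M=M_\bi(N,\phi)$ and $M'=M_\bi(N',\phi')$,
\begin{equation}\label{eq:hom}
\Hom(M,M')=\{\psi\in\Hom_\Pi(N,N'):\psi\phi=\phi'\psi\},\qquad E(M,M')=\dim\Hom(M,M').
\end{equation}

\begin{thm}\label{thm:word}
For every $\lambda$, the function $\tr_{V_\lambda}\Hol_\bi$ is represented by $M_\bi(N_\lambda,\phi_\lambda)$. Every product of functions $\tr_{\bigwedge^k\C^n}\Hol_\bi$ is represented by the general module of a strongly reduced component.
\end{thm}

\begin{proof}
The first claim follows from Proposition~\ref{prop:band} and Lemma~\ref{lem:schur}. For the second, given $k_1,\dots,k_m$, let $B\subseteq\prod_s\Aut R_{k_s}$ be the open set on which the $\phi_s$ have distinct eigenvalues. Each module $\bigoplus_sM_\bi(R_{k_s},\phi_s)$ represents the corresponding product. By \eqref{eq:endR} and \eqref{eq:hom}, its isomorphism class determines the $\phi_s$ up to order, and its $E$-invariant is $\sum_s\min(k_s,n-k_s)=\dim B$. These modules thus form a full family, and Lemma~\ref{lem:full} applies.
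\end{proof}

\begin{remark}
For the Toda word and scalar $\phi$, the modules $M_\bi(R_k,\phi)$ belong to the $\mathbb P^1$-family of \cite{Wil}. The component containing them has $\min(k,n-k)$ moduli, so for $1<k<n-1$ the nonscalar automorphisms are needed to reach its general point.
\end{remark}

\section{Holonomies on Marked Surfaces}

In this section we wrap band modules around curves. A marked surface $S$ is a compact oriented surface with finitely many marked points, at least one on each component of $S$ and of $\partial S$. Interior marked points are called punctures. Unless stated otherwise, triangulations have no self-folded triangles. A closed curve is \emph{essential} if it cannot be homotoped into a disk with at most one puncture. Curves parallel to $\partial S$ are allowed.

\subsection{Band Modules of Closed Curves}

Subdivide each triangle of a triangulation $T$ into $n^2$ small triangles, and color black the $\binom n2$ of them which point the opposite way. The vertices of the quiver $\widehat Q_T$ are the vertices of the subdivision other than the marked points. Its arrows are the sides of the black triangles, oriented clockwise. Each arrow is parallel to a side of its triangle of $T$, and we say it \emph{circles} the opposite corner; it does so counterclockwise.

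The remaining regions which contain no marked point and no segment of $\partial S$ are the \emph{white faces}. They are small triangles inside a triangle of $T$, and quadrilaterals straddling an arc. The Fock--Goncharov quiver $Q_T$ is obtained by deleting the vertices on $\partial S$ and cancelling any 2-cycles. Without punctures there are no 2-cycles, and the \emph{standard potential} $W_T$ is the sum of the black cycles in $Q_T$ minus the sum of the white ones; compare \cite{Gon,Chr}.

An oriented essential curve $\gamma$ in minimal position cuts off one corner each time it crosses a triangle. Draw $\gamma$ running east, and record the word
\begin{align*}
&(1)(2,1)\cdots(n-1,\dots,1)&&\text{for a corner to the south},\\
&(1-n)(2-n,1-n)\cdots(-1,\dots,1-n)&&\text{for a corner to the north}.
\end{align*}
Let $\bi(\gamma)$ be the concatenation. Both kinds of corner occur, since $\gamma$ does not circle a puncture.

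In the annular cover of $S$ associated with $\gamma$, the triangles crossed by the closed lift form an annulus. The vertices interior to this annulus span a copy of $Q_{\bi(\gamma)}$. The levels are the rows of vertices parallel to $\gamma$, numbered from the north. The horizontal arrows are those circling the corners cut off by $\gamma$, and the blocks are the black and white faces all of whose vertices are interior. We write $\pi$ for the projection to $S$.

We use two results from \cite[Sections 9 and 10]{FG}; see also \cite{IO}. First, the charts of different triangulations are related by mutations. Second, with a suitable choice of orientation conventions, the holonomy around $\gamma$ is conjugate in $PGL_n$ to $\Hol_{\bi(\gamma)}$, where $y_v$ is replaced by $y_{\pi(v)}$. For positive coordinates this matrix is totally nonnegative, so it is the unique lift to $SL_n$ with positive eigenvalues. We denote it by $\Hol_\gamma$. Its traces are functions on the positive locus which do not depend on $T$.

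Until Section~\ref{sec:punct} we assume that $S$ has no punctures. Define
\[
M_\gamma(N,\phi)=\pi_*M_{\bi(\gamma)}(N,\phi),
\]
where the pushforward has at each vertex the direct sum of the spaces above it.

\begin{thm}\label{thm:curve}
Let $\gamma$ be an essential curve, not necessarily simple, which is not a proper power in $\pi_1(S)$. Then $M_\gamma(N,\phi)$ is a module over the Jacobian algebra of $(Q_T,W_T)$, and it represents $\Theta_{N,\phi}(\Hol_\gamma)$. In particular, $M_\gamma(N_\lambda,\phi_\lambda)$ represents $\tr_{V_\lambda}\Hol_\gamma$.
\end{thm}

\begin{proof}
Extend $M=M_{\bi(\gamma)}(N,\phi)$ and the vector $\nu$ by zero to the whole annular cover. A cycle through a vertex outside $Q_{\bi(\gamma)}$ contributes nothing to the relations, or to $\delta_v$ for $v$ in $Q_{\bi(\gamma)}$. Now let $z$ be an outside vertex adjacent to $Q_{\bi(\gamma)}$. It lies on an uncrossed side of a crossed triangle. Its only arrows to or from $Q_{\bi(\gamma)}$ are those of a black cycle $z\to v\to v'\to z$, in which $v\to v'$ is horizontal. So $\delta_z$ is invertible, and $g_z=0=\nu_v-\nu_{v'}$. Hence the condition on $g$-vectors in Definition~\ref{def:rep} holds on the cover.

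Every cycle of $W_T$ lifts to closed cycles. Thus $\pi_*M$ satisfies the relations, and each of its maps $\delta_v$ is the direct sum of those at the lifts of $v$. The condition on $g$-vectors therefore holds for $\pi_*M$ and $\pi_*\nu$.

It remains to show that $F_{\pi_*M}$ is obtained from $F_M$ by the substitution $y_v\mapsto y_{\pi(v)}$. We use iterated torus actions, as Haupt does for string algebras \cite{Hau}. The analogous statement holds for a finite-dimensional representation pushed forward along an infinite cyclic cover. Indeed, the pushforward is $\Z$-graded with homogeneous arrows, so $\C^*$ acts on its quiver Grassmannians, and the fixed points are the subrepresentations upstairs. It thus suffices to find a finite tower of infinite cyclic covers of $S$, at the top of which $\gamma$ lifts to a closed curve crossing no triangle twice. There $Q_{\bi(\gamma)}$ embeds, and the pushforward has the same subrepresentations as $M$.

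View $\gamma$ as an immersed circle in the dual graph of $T$. Suppose it has been lifted to a cover $\Gamma$ of this graph, with image $K$. If $K$ has first Betti number one, then it is a circle, because it has no leaves. Since $\gamma$ is not a proper power, it maps isomorphically to $K$ and we are done. Otherwise there is a surjection $H_1(\Gamma)\to\Z$ which vanishes on $\gamma$ but not on $H_1(K)$. The curve lifts to the corresponding cover and $K$ does not, so the new image has more cells than $K$. The number of cells is bounded in terms of the length of $\gamma$, so the process stops.
\end{proof}

\subsection{Simple Curves}

A \emph{multicurve} is a finite collection of disjoint, pairwise nonisotopic, essential simple closed curves, each with an orientation.

\begin{prop}\label{prop:simple}
Let $\gamma$ and $\gamma'$ be components of a multicurve, and put $M=M_\gamma(N,\phi)$ and $M'=M_{\gamma'}(N',\phi')$. If $\gamma=\gamma'$ then \eqref{eq:hom} holds. Otherwise $\Hom(M,M')=0$ and $E(M,M')=0$.
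\end{prop}

\begin{proof}
On the universal cover, $M$ becomes a direct sum of copies $\tM_c$ of $\tM(N)$, one for each lift $c$ of $\gamma$, and likewise for $M'$. Homomorphisms become equivariant matrices of maps $\tM_c\to\tM'_{c'}$. The pairing $\sum_v\dim M_v\,g_v(M')$ is a sum over pairs $(c,c')$ modulo deck transformations. The pairs with $c=c'$ contribute as in \eqref{eq:hom}. We show that a pair with $c\ne c'$ contributes nothing.

Two such lifts are disjoint and cross only finitely many common arcs. If there are none, the supports are disjoint and the claim is clear. Otherwise the common arcs $\ell_1,\dots,\ell_r$ separate consecutive triangles $t_0,\dots,t_r$. Draw these from west to east, in such a way that $c$ lies north of $c'$. In $t_0$ and $t_r$ the two curves cut off different corners. By disjointness, $c$ cuts off the northern corner in both triangles and $c'$ the southern one. So in $t_0$ and $t_r$ the horizontal arrows of $c$ point east and those of $c'$ point west.

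In $t_0$, the representation $\tM_c$ is generated by its spaces on the side through which $c$ enters, and $\tM'_{c'}$ vanishes on that side. Any map $\tM_c\to\tM'_{c'}$ therefore vanishes on $t_0$. In $t_1,\dots,t_{r-1}$ the two curves have the same horizontal arrows, which act invertibly, so the map vanishes there too. In $t_r$ the representation $\tM_c$ is generated by its spaces on $\ell_r$. Hence the map is zero.

Let $s_i=1$ or $-1$ according as the horizontal arrows of $c'$ point east or west in $t_i$. For $c'$ we have $\epsilon_v=0$ inside the triangles, and $\epsilon_v=(s_i-s_{i-1})/2$ on $\ell_i$. The dimensions of $\tM_c$ along $\ell_i$ do not depend on $i$. By Proposition~\ref{prop:band}, the contribution to the pairing is thus a multiple of $\sum_i(s_i-s_{i-1})=s_r-s_0=0$.
\end{proof}

Call a potential \emph{good} for a multicurve $\gamma_1,\dots,\gamma_r$ if the following conditions hold, in each case with modules having no indecomposable summand with $E=0$:
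\begin{enumerate}
\item each $\tr_{V_\lambda}\Hol_{\gamma_i}$ is represented by a module;
\item each monomial in the functions $\tr_{\bigwedge^k\C^n}\Hol_{\gamma_i}$ is represented by all members of a full family.
\end{enumerate}

\begin{prop}\label{prop:good}
The potential $W_T$ is good for every multicurve.
\end{prop}

\begin{proof}
For (1) use Theorem~\ref{thm:curve}. For (2) take the direct sum, over the components of the multicurve, of the pushforwards of the families in the proof of Theorem~\ref{thm:word}. This is full by Proposition~\ref{prop:simple}. The same proposition identifies the idempotents of $M_\gamma(N,\phi)$ with those of $(N,\phi)$. So every nonzero summand is again a band module, and has $E=\dim\End>0$.
\end{proof}

\subsection{Rigidity of the Standard Potential}

A potential is \emph{rigid} if every cycle of positive length lies in the closed span of the commutators and the Jacobian ideal. Rigid potentials are nondegenerate \cite[Section 8]{DWZ1}.

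\begin{thm}\label{thm:rigid}
If $S$ has no punctures, then $W_T$ is rigid.
\end{thm}

\begin{proof}
Write $\equiv$ for congruence modulo this closed span. Paths through vertices on $\partial S$ are zero. The relation of an arrow says that its complementary black and white paths are equal, where the latter is zero if the arrow lies in no white face. As usual for dimer algebras, it follows that all face cycles based at a vertex $v$ define the same element $\Omega_v$ of the Jacobian algebra, and that $\Omega=\sum_v\Omega_v$ is central.

Two consecutive arrows form a \emph{black turn} if they lie in one black triangle. They go \emph{straight} if they circle the same corner of a triangle, or the same end of an arc which they cross. Otherwise they form a \emph{white turn}. White turns occur only at vertices inside a triangle of $T$, and are consecutive in a white face. Inside a triangle, label the three directions of arrows by $\Z/3$ so that a white turn adds $1$ and a black turn subtracts $1$.

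A straight path circles a marked point at constant distance. Since there are no punctures, its continuation reaches $\partial S$. In particular no cycle is straight. Moreover, for $s\ge1$, rotating cycles gives $\Omega_v^s\equiv\Omega_{v'}^s$ for adjacent $v$ and $v'$. Following a straight path to a vertex adjacent to $\partial S$, we find $\Omega_v^s\equiv0$.

\emph{Claim.} Suppose $h_1\cdots h_m$ is straight, $m\geq1$, and $ah_1$ and $h_mb$ are white turns. Then $ah_1\cdots h_mb$ is zero or $\Omega$ times a path.

The white face containing $ah_1$ is $ah_1\cdots h_ic$, where $i=1$ for a triangle, $i=2$ for a quadrilateral, and $h_ic$ is a white turn. If $i=m$ then $c=b$, and the path is this face. If $i<m$, use the relation of $c$ to replace $ah_1\cdots h_i$ by a black path $h'a'$. Since $a'c$ is a black turn and $h_ic$ a white one, $a'h_{i+1}$ is a white turn. The claim follows by induction on $m$.

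Now let $C$ be a cycle of positive length and $s\ge0$. We show that $\Omega^sC\equiv0$ or $\Omega^sC\equiv\Omega^{s+1}C'$ for a closed path $C'$. This proves the theorem: on iterating, we reach either zero, or a power of some $\Omega_v$, or cycles of unbounded length. As $\Omega$ is central, we may rotate $C$ and apply relations within it.

As long as $C$ has a black turn, replace that turn by the corresponding white path, stopping if the result is zero. Each replacement changes the 1-cycle $C$ by the boundary of a sum of two faces, both carrying the orientation of $S$. Every component of $S$ has boundary, so no nonzero 2-chain is closed and no cycle is ever repeated. If the process never stops, the lengths are unbounded and $\Omega^sC\equiv0$. So we may assume that $C$ has no black turn.

Then $C$ has a white turn. Its length is at least three, because there is no 2-cycle within a triangle of $T$. If it has two or more white turns, a shortest straight piece between them omits at least two arrows of $C$, and the claim applies. Suppose instead that $C=h_1\cdots h_m$ has the single white turn $h_mh_1$. If the face of this turn is a quadrilateral, then that face is $h_{m-1}h_mh_1h_2$, and it is a cyclic subword of $C$. If it is a triangle, replace $h_mh_1$ by the black path $h'a'$ with the same endpoints. Here $h'$ has the direction of $h_1$, and $a'$ that of $h_m$. So $a'h_2$ and $h_{m-1}h'$ are white turns, and the claim applies to $a'h_2\cdots h_{m-1}h'$.
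\end{proof}

\subsection{Punctures and Arbitrary Seeds}\label{sec:punct}

We reduce to the unpunctured case by cutting. Let $T$ triangulate an unpunctured, possibly disconnected surface. We say that a 2-acyclic quiver $Q$ \emph{extends} $Q_T$ if it contains $Q_T$ as a full subquiver and there is a partially defined map $\beta$, from the boundary vertices of $\widehat Q_T$ to the other vertices of $Q$, such that
\[
Q_{zv}=\sum_{\beta(b)=z}(\widehat Q_T)_{bv}\qquad\text{for }z\notin Q_T,\ v\in Q_T.
\]
This is what results from gluing boundary sides to one another, or to any other pieces.

\begin{prop}\label{prop:extend}
If $Q$ extends $Q_T$, a very general potential on $Q$ is good for any given multicurve on the unpunctured surface.
\end{prop}

\begin{proof}
There are countably many conditions, so we may treat one. Let $M$ be one of the modules in Proposition~\ref{prop:good}, or one member of one of the families, and extend it by zero to $Q$. Let $\mathcal W$ be the affine space of potentials on $Q$ which restrict to $W_T$. For any of them $M$ is a module, with the same $F$-polynomial, the same $E$-invariant, and the same $g_v$ for $v\in Q_T$. For $z\notin Q_T$ we have $g_z=\dim\ker\delta_z$.

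Each boundary vertex $b$ lies in a single black cycle, whose arrow opposite to $b$ we call $h_b$. Every curve crossing the triangle of $b$ avoids its boundary side, so has $h_b$ as a horizontal arrow. Thus either $M$ vanishes at both ends of $h_b$, and we discard $b$, or $h_b$ acts invertibly. In both cases $\nu$ takes the same value at the two ends, so $\sum_vQ_{zv}\nu_v=0$. It follows that $M$ still represents its function provided all $\delta_z$ are injective. This is an open condition on the potential, and for a family it is also open in the parameter.

We check that it can be satisfied. Fix $z$, and consider the directed graph formed by the $h_b$ with $\beta(b)=z$. For $v$ in the support of $M$, the number $Q_{zv}$ is the outdegree minus the indegree of $v$ in this graph. Decompose the graph into cycles and paths, with the paths running from vertices with $Q_{zv}>0$ to vertices with $Q_{zv}<0$. Close up each path by an arrow from $z$ and an arrow to $z$, using each arrow between $z$ and the support exactly once. Add the resulting cycles to $W_T$, for all $z$. Then each $\delta_z$ is block diagonal with invertible blocks.

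Cycles of length greater than $\dim M+2$ play no role here, so we work with potentials modulo such cycles. The automorphisms of the truncated path algebra of $Q_T$ fixing the vertices form an algebraic group. The tangent space to the orbit of $W_T$ is the image of the Jacobian ideal, which is everything by Theorem~\ref{thm:rigid}. So the orbit is open; for related consequences of rigidity see \cite{HZ}. Extend these automorphisms by the identity on the other arrows of $Q$. The translates of $\mathcal W$ are then dense among all truncated potentials on $Q$, and hence so are the translates of the nonempty open subset of $\mathcal W$ found above. Their union is constructible, so it contains a nonempty open set. Since automorphisms transport modules without changing $F$, $g$ or $E$, we are done.
\end{proof}

\begin{thm}\label{thm:main}
Let $S$ be any marked surface and $T$ a triangulation. Let $W$ be a very general potential on $Q_T$, or let $W=W_T$ if $S$ has no punctures. Then $W$ is nondegenerate. For every multicurve $\gamma_1,\dots,\gamma_r$, the following hold in every seed obtained from that of $T$ by mutations, with the mutated potential.
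\begin{enumerate}
\item For all irreducible representations $V_1,\dots,V_r$ of $SL_n$, the function $\prod_i\tr_{V_i}\Hol_{\gamma_i}$ is represented by a module.
\item Every monomial in the functions $\tr_{\bigwedge^k\C^n}\Hol_{\gamma_i}$ is represented by the general module of a strongly reduced component, and so pulls back to an element of the generic basis.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:mut}, goodness of a nondegenerate potential is preserved by mutation. It implies (1) by taking direct sums and (2) by Lemma~\ref{lem:full}. For $W_T$ the theorem now follows from Proposition~\ref{prop:good} and Theorem~\ref{thm:rigid}.

For very general $W$, fix a multicurve. We first find a triangulation $T'$ in which every puncture is an endpoint of an arc that the multicurve does not cross. Consider a component of the complement of the multicurve which contains a puncture. If it contains several marked points, join each puncture in it to another marked point by disjoint arcs. Otherwise choose a noncontractible loop in it based at the puncture, which exists because the component is not a once-punctured disk. Complete these arcs to an ideal triangulation. If there is a self-folded triangle, flip its enclosing loop. This lowers the number of self-folded triangles. It also preserves our requirement: if the loop was not crossed, then neither is the folded arc, which ends at its base point. Repeating this gives $T'$.

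Cutting $S$ along the uncrossed arcs of $T'$ gives an unpunctured surface containing the multicurve. The words $\bi(\gamma_i)$ are unchanged, and $Q_{T'}$ extends the quiver of the cut surface. By Proposition~\ref{prop:extend}, a very general potential on $Q_{T'}$ is good for the multicurve. By Lemmas~\ref{lem:vg} and~\ref{lem:mut}, so is a very general potential on $Q_T$. There are only countably many multicurves, so a very general $W$ works for all of them.
\end{proof}

\begin{remark}
Nongeneric modules are unavoidable in (1). Suppose $\lambda$ has at least two columns, of lengths $k_s$, and work in a seed in which we constructed the band modules. There $\tr_{V_\lambda}\Hol_\gamma$ and $\prod_s\tr_{\bigwedge^{k_s}\C^n}\Hol_\gamma$ have the same lowest monomial $y^{-\nu}$, so modules representing them have the same $g$-vector. The two functions differ, since the tensor product is reducible and characters are positive on $\Hol_\gamma$. A strongly reduced component is determined by its generic $g$-vector \cite[Theorem 1.2]{CLS}, so only the product is represented by the general module of such a component.
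\end{remark}

\appendix
\section{Background on Cluster Characters}\label{app}

In this appendix we fix conventions, following \cite{DWZ1,DWZ2,CLS}, and record three general lemmas. For a quiver $Q$ without loops, $Q_{vv'}$ is the number of arrows $v\to v'$ minus the number of arrows $v'\to v$. The coordinates $y_v$ pull back to the cluster variables by $p^*y_v=\prod_{v'}x_{v'}^{Q_{vv'}}$. Under mutation at $k$ they change by
\[
y_k'=y_k^{-1},\qquad y'_v=y_vy_k^{\max(Q_{vk},0)}(1+y_k)^{-Q_{vk}}\quad(v\ne k).
\]

Paths are read from left to right. A potential is a formal linear combination of cycles of length at least three, taken up to rotation. A property holds for a \emph{very general} potential if it holds outside the zero loci of countably many nonzero polynomials, each involving finitely many coefficients. A very general potential on a 2-acyclic quiver is nondegenerate \cite[Corollary 7.4]{DWZ1}.

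A \emph{module} is a finite-dimensional nilpotent representation annihilated by the cyclic derivatives of the potential $W$. For a vertex $v$ let
\[
\delta_v:\bigoplus_{b:v\to v'}M_{v'}\longrightarrow\bigoplus_{a:v'\to v}M_{v'}
\]
be the map whose component from $b$ to $a$ is obtained by summing, over all occurrences of $ab$ in $W$, the action of the rest of the cycle times its coefficient. We set
\begin{gather*}
F_M=\sum_e\chi(\Gr_eM)y^e,\qquad g_v(M)=\dim\ker\delta_v-\dim M_v,\qquad CC(M)=x^{g(M)}p^*F_M,\\
E(M,M')=\dim\Hom(M,M')+\sum_v\dim M_v\,g_v(M'),\qquad E(M)=E(M,M).
\end{gather*}
This is the cluster character used in \cite{Wil}.

\begin{defn}\label{def:rep}
A module $M$ \emph{represents} a positive function $f$ of the $y_v$ if there is a rational vector $\nu$ such that $f=y^{-\nu}F_M$ and $g_v(M)=\sum_{v'}Q_{vv'}\nu_{v'}$ for all $v$.
\end{defn}

In this case $p^*f=CC(M)$. Direct sums represent products \cite[Proposition 3.2]{DWZ2}.

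An irreducible component of a module variety is \emph{strongly reduced} if the codimension in it of a general orbit equals the general value of $E$. The cluster character of its general module is an element of the \emph{generic basis}, the set of generic Caldero--Chapoton functions of \cite{CLS}. We use this name whether or not the set is known to be a basis. A \emph{full family} is an algebraic family of modules $M_b$ over an irreducible variety $B$, in which each isomorphism class occurs finitely often and $E(M_b)=\dim B$ for all $b$.

\begin{lemma}\label{lem:full}
The orbits of the members of a full family are dense in a strongly reduced component.
\end{lemma}

\begin{proof}
Let $o$ be the dimension of the orbit of a general member $M_b$. The union of the orbits has dimension $o+\dim B=o+E(M_b)$. By Voigt's lemma, the module variety has dimension at most $o+\dim\Ext^1(M_b,M_b)$ at $M_b$. This is at most $o+E(M_b)$, by \cite[Section 3]{CLS} and the Auslander--Reiten formula. So the closure of the union is a component, in which a general orbit has codimension $E$.
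\end{proof}

\begin{lemma}\label{lem:mut}
Let $W$ be nondegenerate. If $M$ represents $f$ and has no indecomposable summand with $E=0$, then the mutation $\mu_kM$ is a module with the same two properties in the mutated seed. A full family of such modules mutates to a full family, after shrinking its base.
\end{lemma}

\begin{proof}
Mutation is an additive involution on decorated representations, and it preserves indecomposability and $E$ \cite[Section 10]{DWZ1}, \cite[Theorem 7.1]{DWZ2}. Negative simple representations have $E=0$, so $M'=\mu_kM$ has no decoration. By \cite[Lemma 5.2]{DWZ2}, $F_M(y)$ is a monomial times $(1+y_k)^{-g_k(M)}F_{M'}(y')$, and $CC(M)=CC(M')$. By the mutation rule and Definition~\ref{def:rep}, $y^{-\nu}$ is a monomial in $y'$ times $(1+y_k)^{g_k(M)}$. Hence $f=(y')^{-\nu'}F_{M'}(y')$ for some $\nu'$. Comparing $p^*f$ with $CC(M')$ gives the required formula for $g(M')$.

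The mutated representation is built from kernels, images and cokernels of linear maps, together with choices of splittings. In a family these can be chosen algebraically on a dense open set where the ranks are constant. Since mutation preserves $E$ and is bijective on isomorphism classes, the resulting family is full.
\end{proof}

\begin{lemma}\label{lem:vg}
Let $Q$ be 2-acyclic. Suppose a property invariant under right-equivalence holds for a very general potential on $\mu_kQ$. Then it holds for $\mu_kW$, for a very general potential $W$ on $Q$.
\end{lemma}

\begin{proof}
We argue as in the proof of \cite[Proposition 7.3]{DWZ1}. Let $P_i$ be the polynomials whose nonvanishing guarantees the property. Choose a nondegenerate $W'$ on which no $P_i$ vanishes, and put $W^0=\mu_kW'$. Premutation depends polynomially on the potential, and reduction is given by a regular map near any potential whose reduced part is 2-acyclic \cite[Section 4]{DWZ1}. So there is a regular map $H$, defined where some polynomial nonzero at $W^0$ does not vanish, such that $H(W)$ is right-equivalent to $\mu_kW$. Since $\mu_k$ is an involution up to right-equivalence, we may compose $H$ with an automorphism and assume $H(W^0)=W'$. Then no $P_i\circ H$ vanishes identically.
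\end{proof}

\end{document}
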